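\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\per}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the number of clusters in self-attention dynamics}
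\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ iid uniform tokens on the circle evolving by self-attention at inverse temperature $\beta$. For $n^c\lesssim\beta\lesssim n^{2-c}$, we prove that the first metastable state consists of $(1+o(1))\sqrt{2\beta}$ clusters. Using Liouville's formula, we then follow the flow through its later mergers: at every time $t$ between a power of $n$ and $e^{\beta/2}$, all tokens lie in $O(\sqrt{\beta/\log t})$ clusters of vanishing diameter. Both results hold with and without softmax normalization. For the unnormalized model we prove the matching lower bound as soon as $\log t\ge (n\log n)^2/\beta$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Setup and main results}

For $\beta>0$ and iid uniform angles $\theta_1(0),\dots,\theta_n(0)$, the \emph{self-attention dynamics} on the circle are
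\begin{equation}\tag{SA}\label{SA}
\dot\theta_i=\frac{\sum_{j}e^{\beta\cos(\theta_j-\theta_i)}\sin(\theta_j-\theta_i)}{\sum_{j}e^{\beta\cos(\theta_j-\theta_i)}}.
\end{equation}
Replacing the denominator by its value for the uniform distribution gives the \emph{unnormalized} model
\begin{equation}\tag{USA}\label{USA}
\dot\theta_i=\frac{1}{nI_0(\beta)}\sum_{j}e^{\beta\cos(\theta_j-\theta_i)}\sin(\theta_j-\theta_i),
\qquad I_0(\beta)=\frac1{2\pi}\int_0^{2\pi}e^{\beta\cos\theta}\diff\theta .
\end{equation}
Up to a constant change of time, this is the gradient flow of \cite{GLPR25}. The particles are called \emph{tokens}, and time stands for the depth of a Transformer.

In simulations the tokens quickly gather into clusters, which then merge more and more slowly. We ask how many clusters there are at time $t$. Geshkovski, Rigollet and Sun \cite{GRS24} raised this question for the first metastable phase, and studied a static proxy for it in the regime $n^c\lesssim\beta\lesssim n^{2-c}$. Our first result answers it for the dynamics themselves, throughout that regime.

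\begin{theorem}\label{thm:first}
Suppose $n^c\lesssim\beta\lesssim n^{2-c}$ for some $c>0$, and let
\[
T\coloneqq\frac e4\log\frac{n}{\sqrt\beta}+\frac e8\log\log n .
\]
For every $\eps>0$ there is $s_0$ such that, for every fixed $s_1>s_0$ and all large $n$, the following holds with probability at least $1-\eps$, for \eqref{SA} and for \eqref{USA}. There are $N$ arcs, with $|N/\sqrt{2\beta}-1|\le\eps$, such that
\begin{enumerate}
\item each arc has length at most $\eps/\sqrt\beta$, and distinct arcs are at distance at least $(\sqrt2\pi-\eps)/\sqrt\beta$;
\item for each arc, at least $(1-\eps)n/\sqrt{2\beta}$ tokens stay in it during the whole interval $[T+s_0,T+s_1]$.
\end{enumerate}
\end{theorem}

Our second result concerns the later evolution, which is far from any explicit solution. Let $N_t(r)$ be the number of gaps longer than $r$ between consecutive tokens at time $t$. This is the number of clusters seen at resolution $r$.

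\begin{theorem}\label{thm:coarse}
Suppose $n^c\lesssim\beta\le n^2$ for some $c>0$. There is $c_0>0$ such that, with probability $1-o(1)$, the following holds simultaneously for all $n^{40}\le t\le e^{\beta/2}$.
\begin{enumerate}
\item For \eqref{SA} and for \eqref{USA}, the tokens can be divided into at most $4\pi\sqrt{\beta/\log t}$ groups, each of which lies in an arc of length $e^{-\sqrt{t'}}$ at every time $t'\ge t$.
\item For \eqref{USA},
\[
N_t\Big(c_0\sqrt{\tfrac{\log t}{\beta}}\Big)\ge c_0\min\Big\{\sqrt{\frac{\beta}{\log t}},\ \frac{\beta}{n\log n}\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Coarsening law]\label{cor:law}
For \eqref{USA}, on the same event and for all $t$ in the same range with $\log t\ge(n\log n)^2/\beta$,
\[
N_t(r)=\Theta\Big(\sqrt{\frac{\beta}{\log t}}\Big)\qquad\text{whenever}\qquad e^{-\sqrt t}\le r\le c_0\sqrt{\frac{\log t}{\beta}} .
\]
\end{corollary}

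\begin{remark}[Range of the law]
The time range in Corollary~\ref{cor:law} is exponentially long whenever $\beta\ge n^{1+c}$. For $\beta\asymp n^2$ it starts at $t=e^{O(\log^2n)}$. We do not prove a matching lower bound outside this range, nor any late-time lower bound for \eqref{SA}. The upper bound has neither restriction. It shows that the order $\sqrt\beta$ of Theorem~\ref{thm:first} is already lost at polynomial times.
\end{remark}

\begin{remark}[Clusters and modes]
It is suggested in \cite{GRS24} that the first clusters correspond to the modes of the kernel density estimator of the initial tokens. For the Gaussian process with the covariance of that estimator, Rice's formula gives $(1+o(1))\sqrt{3\beta/2}$ maxima on the circle. This prediction has the right order, but its constant is too small. The clusters form only at time $T\asymp\log n$, and by then the flow has selected a wavelength of its own.
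\end{remark}

\subsection{Motivation}

For almost every initial condition, \eqref{SA} and \eqref{USA} converge to a single cluster. On the circle this is due to Polyanskiy, Rigollet and Yao \cite{PRY25}, who exhibit an escape direction at every other stationary point. The argument gives no time scale. Problem~1 of \cite{GLPR25} asks about the metastable states visited on the way, and \cite{Rig25} surveys the progress on it. Three lines of work are closest to ours.

Geshkovski, Koubbi, Polyanskiy and Rigollet \cite{GKPR24} prove that well-separated clusters persist for exponentially long times. They point out that uniform samples on the circle rarely meet their assumption, and that it is hard to propagate beyond the first escape time. They describe successive mergers for modified dynamics with well-prepared data and fixed $n$. Bruno, Pasqualotto and Agazzi \cite{BPA25b} describe the merger of the closest pair among a fixed number of clusters as $\beta\to\infty$.

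For \eqref{USA} with uniform data, $\beta$ fixed and $n\to\infty$, Bruno, Pasqualotto and Agazzi \cite{BPA25a} show that the most unstable Fourier mode creates a periodic pattern. They obtain one cluster per period under an assumption on the nonlinear evolution (their Assumption~3). We take the mechanism of mode selection from them; see also \cite{WLEC17} for opinion dynamics. In our regime a polynomial number of modes grow at nearly the same rate, so the pattern is only locally periodic. We also prove the large-$\beta$ analogue of their assumption (Lemma~\ref{lem:periodic}).

Finally, \cite{GRS24} prove that the kernel density estimator of $n$ Gaussian samples on the line has $\Theta(\sqrt{\beta\log\beta})$ modes in expectation.

To our knowledge, no earlier result follows uniform random tokens through an unbounded number of mergers while counting the clusters. Logarithmic coarsening is expected whenever interactions decay this fast, as for the Allen--Cahn equation \cite{CP89}. The difficulty lies in unstable equilibria. Equally spaced clusters never move, and a long chain of almost equally spaced clusters could drift together over a large distance. Random initialization alone does not exclude such behavior: in general, gradient descent from a random point can need exponential time to pass a sequence of saddles \cite{DJL17}.

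\subsection{Sketch of the proof}

Put $R=\sqrt\beta$ and $x_i=R\theta_i$. The tokens now live on a circle $\mathbb T$ of length $2\pi R$, with density $\lambda=n/(2\pi R)$. Let
\[
K(y)=e^{\beta(\cos(y/R)-1)},\qquad Z(x)=\sum_{s=1}^nK(x-x_s),\qquad \bar Z=\lambda\int_{\mathbb T}K .
\]
Then $\dot x_i=v_i\coloneqq v(x_i)$, where $v=Z'/Z$ for \eqref{SA} and $v=Z'/\bar Z$ for \eqref{USA}. All tokens follow the same smooth field, so they keep their cyclic order. We label them in this order, starting from the first token, and set $x_{i+n}=x_i+2\pi R$. The \emph{gaps} are $g_j=x_{j+1}-x_j$.

To prove Theorem~\ref{thm:coarse}, we control the \emph{activity}
\[
\cA\coloneqq\sum_{s=1}^n\cA_s,\qquad \cA_s\coloneqq\max_i\Gamma(x_i-x_s),\qquad\Gamma\coloneqq (K')^2/K .
\]
It is small only if every gap is either very short or very long.

\begin{proposition}\label{prop:budget}
Suppose $n^c\lesssim\beta\le n^2$. With probability $1-o(1)$,
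\begin{enumerate}
\item for both models, $\int_0^t\cA\le n^9\log t$ for all $t\ge2$;
\item for \eqref{USA}, $\bar Z^{-1}\int_0^t\cA\lesssim n\log n+R\sqrt{\log t}$ for all $n^{40}\le t\le e^{\beta/2}$.
\end{enumerate}
\end{proposition}

The flow contracts Lebesgue measure strongly, because clusters shrink. We show that it \emph{expands} a measure comparable to $\prod_j\mathrm{d}g_j/\min(g_j,1)$, at a rate that dominates the activity. This holds at every configuration for \eqref{USA}, and up to an integrable error for \eqref{SA}. Only a limited volume is available at time $t$, so trajectories with large total activity are improbable. Expanded densities were introduced by Rantzer \cite{Ran01} to prove almost global convergence, and were applied to the Kuramoto model in \cite{MP05}. Here we use one quantitatively.

The first bound in Proposition~\ref{prop:budget} forces all but $O(R/\sqrt{\log t})$ gaps to close. This reduces the available volume and gives the second bound. Moving the mass over a distance $\ell$ costs $\bar Z^{-1}\int\cA\gtrsim R\ell$, and the lower bound on the number of clusters follows. This last step is in the spirit of Kohn and Otto \cite{KO02}, with volume expansion in place of energy dissipation.

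For Theorem~\ref{thm:first} we use the function $X(\xi,t)\coloneqq x_{\lceil\lambda\xi\rceil}(t)$ of a real label $\xi$. The uniform state is linearly unstable, and its most unstable wavelength is $\per\coloneqq\sqrt2\pi$. Near a typical label, the solution follows an exactly periodic one, which collapses to one point per period.

\begin{proposition}\label{prop:local}
Suppose $n^c\lesssim\beta\lesssim n^{2-c}$. For every $\eps>0$ there is $s_0$ with the following property. Fix $s_1>s_0$ and $d>0$. For all large $n$ and every $\xi_0$, with probability at least $1-\eps$ there are $\xi_*,x_*\in\R$ such that
\[
|X(\xi,t)-x_*-m\per|\le\eps
\]
whenever $t\in[T+s_0,T+s_1]$, $m\in\Z$, $|\xi-\xi_0|\le d$ and $|\xi-\xi_*-m\per|\le(1-\eps)\per/2$.
\end{proposition}

\subsection{Notation}

We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants depend at most on $c$ unless we say otherwise. We always take $n$ large, and we put $\sL=\log n\asymp\log\beta$.

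With $p=R\sin(y/R)$ we have
\[
K'=-pK,\qquad K''=(p^2-\cos(y/R))K,\qquad \Gamma=p^2K .
\]
For $|y|\le\pi R$ we have $e^{-y^2/2}\le K(y)\le e^{-y^2/5}$ and $\Gamma(y)\le\min\{y^2,2(1-K(y))\}$. Since $\Gamma'=p(2\cos(y/R)-p^2)K$, the function $\Gamma$ increases on $[0,y_*]$ and decreases on $[y_*,\pi R]$, where $y_*\to\sqrt2$.

We set $\omega_i=1/Z(x_i)$ for \eqref{SA} and $\omega_i=1/\bar Z$ for \eqref{USA}. As $n\ge R$, we have $1/n\le\omega_i\le3$. For both models $|v'|\lesssim n^2$ everywhere.

\section{Liouville's formula for the gaps}

Throughout this section, $n^c\lesssim\beta\le n^2$.

\subsection{The weighted divergence}

The gaps solve an autonomous equation on the simplex $\Delta=\{g_j>0,\ \sum_jg_j=2\pi R\}$, and they are initially uniform on $\Delta$. By rotation invariance, this equation has the same divergence as the equation for the positions, namely
\begin{equation}\label{eq:div}
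\operatorname{div}=\sum_i\omega_i\sum_{s\ne i}K''(x_i-x_s)-\mathbf 1_{\mathrm{SA}}\sum_iv_i^2 .
\end{equation}
A \emph{weight} is a $C^1$ function $\psi:(0,\infty)\to(0,1]$ with $\psi(g)\gtrsim\min(g,1)$. Given a weight, we set $\kappa=\psi'/\psi$ and
\[
S\coloneqq\operatorname{div}-\sum_j\kappa(g_j)(v_{j+1}-v_j),\qquad G(t)\coloneqq\int_0^tS .
\]
Thus $S$ is the rate at which the flow expands the measure $\prod_j\mathrm dg_j/\psi(g_j)$. The next two lemmas hold at every configuration. They are proved in Sections~\ref{sec:usa} and~\ref{sec:sa}.

\begin{lemma}\label{lem:usa}
For \eqref{USA}, there is a weight such that $S\gtrsim\cA/\bar Z$.
\end{lemma}

\begin{lemma}\label{lem:sa}
For \eqref{SA}, there is a weight such that $\cA\le Cn^3S+Cn^6\sum_iv_i^2$.
\end{lemma}

\subsection{Bounding the volume}

\begin{lemma}\label{lem:volume}
With probability $1-o(1)$, we have $\min_jg_j(0)\ge n^{-3}$ and, for all $t=2^k$ with $k\ge0$,
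\begin{equation}\label{eq:volume}
G(t)\le5n\log n+k+2\sum_{j=1}^n\log\Big(1+\Big|\log\frac{g_j(t)}{g_{j+1}(t)}\Big|\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from a union bound. Let $J_t$ be the Jacobian of the flow on $\Delta$. We have $\psi\le1$, and $\psi(g)\ge g/n^2$ for $g\le2\pi R$. So Liouville's formula gives
\[
J_t=e^{G(t)}\prod_j\frac{\psi(g_j(t))}{\psi(g_j(0))}\ge e^{G(t)}n^{-2n}\prod_jg_j(t).
\]
Let $h(g)=\prod_j(1+|\log(g_j/g_{j+1})|)^{-2}$. The flow is a diffeomorphism of $\Delta$, so a change of variables yields
\[
\E\big[e^{G(t)}h(g(t))\big]\le\frac{n^{2n}}{|\Delta|}\int_\Delta\frac{h(g)}{\prod_jg_j},\qquad|\Delta|=\frac{(2\pi R)^{n-1}}{(n-1)!}\ge n^{-n}.
\]
Consider the part of $\Delta$ where $g_n$ is the largest gap. There $1/n\le g_n\le n^2$, and hence
\[
1+|\log g_1|\le(1+2\sL)\big(1+|\log(g_n/g_1)|\big).
\]
Drop the factor of $h$ with $j=n-1$, and integrate successively in $\log g_{n-1},\dots,\log g_1$. This part contributes at most $n(1+2\sL)^22^{n-1}$. By cyclic symmetry the whole integral is at most $n^n$, so the expectation is at most $n^{4n}$. By Markov's inequality, \eqref{eq:volume} fails at $t=2^k$ with probability at most $n^{-n}e^{-k}$. Now sum over $k$.
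\end{proof}

For the rest of this section we work on the event of Lemma~\ref{lem:volume}.

\begin{proof}[Proof of Proposition~\ref{prop:budget}, Point 1]
The derivative of $\log g_j$ is the average of $v'$ over the gap. Hence
\begin{equation}\label{eq:crude}
|\log g_j(t)|\lesssim n^2t\qquad(t\ge1),
\end{equation}
and \eqref{eq:volume} gives $G(t)\lesssim n\log(nt)$ at dyadic times. For \eqref{USA}, we conclude by Lemma~\ref{lem:usa}, rounding $t$ up to a power of two. For \eqref{SA},
\[
\frac{\mathrm d}{\mathrm dt}\sum_iZ(x_i)=2\sum_iZ(x_i)v_i^2\ge2\sum_iv_i^2,\qquad\sum_iZ(x_i)\le n^2 .
\]
So $\int_0^\infty\sum_iv_i^2\le n^2$, and we conclude by Lemma~\ref{lem:sa}.
\end{proof}

\subsection{Closing the gaps}

We call gap $j$ \emph{closed at time $t$} if $g_j(t')\le e^{-t'/(5n)}$ for all $t'\ge t$.

\begin{lemma}\label{lem:close}
For $n^{40}\le t\le e^\beta$, at most $4\pi R/\sqrt{\log t}$ gaps are not closed at time $t$.
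\end{lemma}

\begin{proof}
Since $|K'|\le\sqrt\Gamma$, we have $|v_i|\le3\sqrt{n\cA}$. We also claim that
\begin{equation}\label{eq:contract}
\frac{\mathrm d}{\mathrm dt}\log g_j\le-\frac1{2n}+C_1\cA\qquad\text{whenever }g_j\le1 .
\end{equation}
Let $x$ lie in such a gap. The only local maxima of $\Gamma$ are $\pm y_*$, and $\Gamma\gtrsim1$ within distance $1$ of them. Hence $\Gamma(x-x_s)\lesssim\cA_s$. The term $-\cos((x-x_s)/R)K(x-x_s)$ is at most $-0.6$ for $s=j$, and at most $e^{-\beta}$ for every $s$. So $Z''(x)\le C\cA-\frac12$. Now $v'=Z''/\bar Z$ or $v'\le Z''/Z$, and both $\bar Z$ and $Z(x)$ lie in $[\frac13,n]$. This proves \eqref{eq:contract}.

Let $\Theta(t)=n^9\log t$ and $\tau=4C_1n\Theta(t)$. By Point~1 of Proposition~\ref{prop:budget} and the pigeonhole principle, there is an interval $I=[t_1,t_1+\tau]\subset[0,t/2]$ with
\[
\int_I\cA\le\frac{4\tau\Theta(t)}{t}\le t^{-1/2}.
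\]
During $I$ each token moves by at most $3(n\tau t^{-1/2})^{1/2}\le\frac18$.

Put $r=\frac12\sqrt{\log t}\le R/2$. If $g_j(t_1)\in[\frac34,r]$, then $\cA\ge\Gamma(g_j)\ge t^{-1/4}$ throughout $I$, which is impossible. At most $2\pi R/r$ gaps satisfy $g_j(t_1)>r$.

Every other gap is at most $1$ throughout $I$. By \eqref{eq:contract}, as long as it stays at most $1$,
\[
\log g_j(t')\le-\frac{t'-t_1}{2n}+C_1\Theta(t').
\]
The right side is negative for $t_1+\tau\le t'\le t$, and at most $-t'/(5n)$ for $t'\ge t$. So the gap never exceeds $1$ after time $t_1$, and it is closed at time $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:budget}, Point 2]
It suffices to treat $t=2^k\in[n^{40},e^\beta]$. Let $t_j$ be the least power of two in $[n^{40},t]$ at which gap $j$ is closed, with $t_j=t$ if there is none. For \eqref{USA} we have $|v''|\lesssim n$, so
\[
\Big|\frac{\mathrm d}{\mathrm dt}\log\frac{g_j}{g_{j+1}}\Big|\lesssim n(g_j+g_{j+1}).
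\]
Once both gaps are closed, the right side has integral at most $1$. Together with \eqref{eq:crude}, this gives $|\log(g_j(t)/g_{j+1}(t))|\lesssim n^2\max(t_j,t_{j+1})$. By Lemma~\ref{lem:close},
\[
\sum_j\log t_j\lesssim n\log n+\sum_{m:\ n^{40}\le2^m<t}\#\{j:t_j>2^m\}\lesssim n\log n+\sum_{m=1}^k\frac R{\sqrt m}.
\]
So \eqref{eq:volume} yields $G(t)\lesssim n\log n+R\sqrt{\log t}$, and Lemma~\ref{lem:usa} finishes the proof.
\end{proof}

\section{Leveraging the linear instability}

Throughout this section, $n^c\lesssim\beta\lesssim n^{2-c}$. In particular, $\lambda\gtrsim n^{c/2}$ and $T\asymp\sL$.

\subsection{The equation for the displacement}

The displacement $u(\xi,t)=X(\xi,t)-\xi$ solves $\partial_tu=\cV_\beta(u)$, where for \eqref{SA}
\[
\cV_\beta(u)(\xi)=\frac{\int_{|\eta-\xi|\le\pi R}K'(X(\xi)-X(\eta))\diff\eta}{\int_{|\eta-\xi|\le\pi R}K(X(\xi)-X(\eta))\diff\eta}.
\]
For \eqref{USA} the denominator is $\int_{\mathbb T}K$. We use the same formulas when $u$ is not periodic. We define $\cV_\infty$ by taking $K=e^{-y^2/2}$ and $R=\infty$. We write $|\cdot|_\infty$ for the supremum norm, and
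\[
\|u\|=\sup_{|\xi-\eta|\le1}|u(\xi)-u(\eta)|,\qquad
\cK_H=\big\{u:\ |u(\xi)-u(\eta)|\le H+\tfrac14|\xi-\eta|\ \text{ for all }\xi,\eta\big\}.
\]
The set $\cK_H$ is convex, and $u\in\cK_1$ whenever $\|u\|\le\frac14$.

For both models, the linearization of $\cV_\infty$ at $0$ is $\cL u=-\varphi''*u$, where $\varphi$ is the standard Gaussian density. Its symbol $\sigma(k)=k^2e^{-k^2/2}$ has the nondegenerate maximum $\sigma_*=2/e$ at $k=\pm\sqrt2$. The $L^1$ norm of a kernel is bounded by the $H^1$ norm of its Fourier transform. Applying this to $e^{t\sigma}-1$ gives
\begin{equation}\label{eq:semigroup}
|e^{t\cL}u|_\infty\lesssim(1+t)e^{\sigma_*t}|u|_\infty,\qquad\|e^{t\cL}u\|\lesssim(1+t)e^{\sigma_*t}\|u\| .
\end{equation}

We need three deterministic lemmas, proved in Section~\ref{sec:det}. Their constants are absolute.

\begin{lemma}\label{lem:lip}
Let $1\le H\le\beta^{1/10}$. On $\cK_H$, the maps $\cV_\beta$ and $\cV_\infty$ are bounded by $CH$ and are $CH^2$-Lipschitz for $|\cdot|_\infty$. In particular, a solution starting in $\cK_1$ lies in $\cK_{e^{Ct}}$ at time $t$, as long as $e^{Ct}\le\beta^{1/10}$.

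Moreover, let $u,\tilde u$ be solutions for the parameters $\beta$ and $\tilde\beta\in\{\beta,\infty\}$. Suppose they stay in $\cK_H$ on $[0,\tau]$ and agree at time $0$ for $|\xi-\xi_0|\le H^4$. Then, for $t\le\tau$ and $|\xi-\xi_0|\le H$,
\begin{equation}\label{eq:locality}
|u-\tilde u|(\xi,t)\lesssim e^{CH^2\tau}\big(e^{-H^3/2}+\mathbf 1_{\tilde\beta\ne\beta}H^5/\beta\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:small}
There is $\eta_0>0$ with the following property, for large $\beta$ and for $\beta=\infty$. Let $\tau\le\beta^{1/3}$. Suppose that $\|e^{t\cL}u(0)\|\le M(t)\coloneqq M_0e^{\sigma_*t}\le\eta_0$ on $[0,\tau]$. Then, on $[0,\tau]$,
\[
\|u(t)\|\le2M(t)\le\tfrac14,\qquad|u(t)-e^{t\cL}u(0)|_\infty\lesssim M(t)^2+(1+t)^2M(t)/\beta .
\]
If $\beta=\infty$ and $\tilde u$ is a second such solution, then
\[
|u(t)-\tilde u(t)|_\infty\lesssim(1+\tau)e^{\sigma_*t}|u(0)-\tilde u(0)|_\infty .
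\]
\end{lemma}

\begin{lemma}\label{lem:periodic}
Let $\bar u$ be the solution for $\beta=\infty$ starting from $-A\sin(\sqrt2\xi)$, where $A>0$ is small enough. Then $\bar u$ is $\per$-periodic and $|\bar u|\le\per$. There is $c_1>0$ such that, for $|\xi|<\per/2$ and $t\ge0$, the position $\bar X=\xi+\bar u$ satisfies $|\bar X|\le|\xi|$ and
\[
\big|\tan(\bar X/\sqrt2)\big|\lesssim\big|\tan(\xi/\sqrt2)\big|\,(Ae^{\sigma_*t})^{-c_1}.
\]
\end{lemma}

\subsection{The linear phase}

By the definition of $T$, we have $e^{\sigma_*T}\asymp\lambda^{1/2}\sL^{1/4}$. Put $\epsilon_0=\sL^{-5}$, and define $T_1$ by $e^{\sigma_*(T_1-T)}=\epsilon_0$.

\begin{lemma}\label{lem:linear}
Fix $\eps,\delta,C_2>0$. There is $B=B(\eps,c)$ such that, for large $n$ and every $\xi_0$, the following holds with probability at least $1-\eps$.
\begin{enumerate}
\item $\|u(T_1)\|\le\frac14$.
\item The restriction of $u(T_1)$ to $|\xi-\xi_0|\le\sL^{C_2}$ has seminorm $\|\cdot\|$ at most $\epsilon_0\sL^\delta$.
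\item There are $b,\xi_*\in\R$ and $A\in[\epsilon_0/B,B\epsilon_0]$ such that, for $|\xi-\xi_0|\le\sL^{1/8}$,
\[
\big|u(\xi,T_1)-b+A\sin(\sqrt2(\xi-\xi_*))\big|\le\epsilon_0\sL^{-1/4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g_j(0)=E_j/(\lambda\bar E)$, where $E_1,\dots,E_n$ are iid standard exponentials with average $\bar E$. By Bernstein's inequality, with probability $1-o(1)$ we have $\bar E\in[\frac12,2]$ and $\|u(0)\|\lesssim\sqrt{\sL/\lambda}$. By \eqref{eq:semigroup}, Lemma~\ref{lem:small} then applies on $[0,T_1]$ with $M(t)=\sL^2e^{\sigma_*(t-T)}\le\sL^{-3}$. It gives Point~1, and
\begin{equation}\label{eq:uW}
u(T_1)=u(0)+W+O(\epsilon_0/\sL),\qquad W\coloneqq(e^{T_1\cL}-I)u(0).
\end{equation}
The oscillation of $u(0)$ on the windows in Points~2 and~3 is polynomially small in $n$. So it remains to study $W$.

Let $h$ be the odd Schwartz function with $\hat h(k)=(e^{T_1\sigma(k)}-1)/(ik)$. For a function $f$, let $f^\circ$ denote its $2\pi R$-periodization. The derivative of $X(\cdot,0)$ is $\sum_jg_j(0)\delta_{j/\lambda}$, and $\int h=0$. Therefore
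\[
\bar EW(\xi)=\frac1\lambda\sum_{j=1}^nh^\circ(\xi-j/\lambda)E_j .
\]
The functions $\bar EW'$ and $\bar E(W''+2W)$ are given by the same formula, with $h'$ and $h''+2h$ in place of $h$.

Let $f$ be one of these three kernels. Since $\hat f$ has Gaussian tails, the averages of $f^\circ$ and $(f^\circ)^2$ over the grid of mesh $1/\lambda$ equal their averages over $\mathbb T$, up to $O(e^{-\lambda})$. So the corresponding sum has mean $O(e^{-\lambda})$. By Parseval's identity, its variance is of order
\[
\frac1{\lambda R}\sum_{k\in\Z/R}|\hat f(k)|^2 .
\]
The peaks of $\hat f$ at $\pm\sqrt2$ have width $T_1^{-1/2}\gg1/R$. By Laplace's method, the variance is of order $\lambda^{-1}e^{2\sigma_*T_1}T_1^{-1/2}\asymp\epsilon_0^2$ for $f=h$ and $f=h'$. It is $O(\epsilon_0^2/\sL)$ for $f=h''+2h$, whose transform vanishes at $\pm\sqrt2$. All coefficients in the sums are $O(\lambda^{-1}e^{\sigma_*T_1})=o(\epsilon_0)$.

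By Rosenthal's inequality, all moments of $\bar EW'(\xi)/\epsilon_0$ are bounded uniformly in $\xi$. Apply Markov's inequality to $\int|\bar EW'|^q$ over the window of Point~2, with $q>2C_2/\delta$ and $q\ge1$. With \eqref{eq:uW}, this proves Point~2.

Let $\bar W$ solve $\bar W''+2\bar W=0$, with the same value and derivative at $\xi_0$ as $W$. It is a sinusoid with amplitude $A=(W(\xi_0)^2+W'(\xi_0)^2/2)^{1/2}$. The variance bounds and Lindeberg's theorem for $\bar EW(\xi_0)$ show that $A/\epsilon_0\in[1/B,B]$ with probability at least $1-\eps/2$, if $B$ is large. On the window of Point~3, $|W-\bar W|$ is at most the integral of $|W''+2W|$ over that window. After multiplication by $\bar E$, this integral has expectation $O(\epsilon_0\sL^{-3/8})$. Point~3 follows from Markov's inequality.
\end{proof}

\subsection{The nonlinear phase}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
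We work on the event of Lemma~\ref{lem:linear}, with absolute constants $C_2$ and $\delta$ chosen below. The interval $[T_1,T+s_1]$ has length $O(\log\sL)$. Let $\bar u$ solve the equation with $\beta=\infty$ and
\[
\bar u(\xi,T_1)=b-A\sin(\sqrt2(\xi-\xi_*)).
\]
We pass from $u$ to $\bar u$ in three steps. All estimates are uniform in $t\in[T_1,T+s_1]$.

\emph{Step 1.} By Lemma~\ref{lem:lip}, every solution that is in $\cK_1$ at time $T_1$ stays in $\cK_{H_1}$, where $H_1$ is a fixed power of $\sL$. Choose $C_2$ so that $\sL^{C_2}=H_1^4$. Let $u_1$ be the solution, with the same $\beta$, whose data at time $T_1$ equal $u(T_1)$ for $|\xi-\xi_0|\le H_1^4$ and are extended by constants. By \eqref{eq:locality}, $u-u_1=o(1)$ for $|\xi-\xi_0|\le d$.

\emph{Step 2.} Let $u_2$ be the solution with $\beta=\infty$ whose data at time $T_1$ equal $u(T_1)$ for $|\xi-\xi_0|\le\sL^{1/8}$, and equal $\bar u(T_1)$ elsewhere. The data of $u_1$ and $u_2$ have seminorm $O(\epsilon_0\sL^\delta)$. By \eqref{eq:semigroup} and Lemma~\ref{lem:small}, both solutions stay in $\cK_1$ until time $T-3\delta\sigma_*^{-1}\log\sL$. If $\delta$ is small, Lemma~\ref{lem:lip} keeps them in $\cK_{H_2}$ afterwards, with $H_2=\sL^{1/32}$. Since $H_2^2\log\sL=o(\log\beta)$, the estimate \eqref{eq:locality} gives $u_1-u_2=o(1)$ for $|\xi-\xi_0|\le d$.

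\emph{Step 3.} We have $|u_2(T_1)-\bar u(T_1)|_\infty\le\epsilon_0\sL^{-1/4}$, and both data have seminorm $O(B\epsilon_0)$. Lemma~\ref{lem:small} applies until $T_2=T-2\sigma_*^{-1}\log\log\sL$, and gives
\[
|u_2(T_2)-\bar u(T_2)|_\infty\lesssim\sL^{-1/4}\log\sL .
\]
By Lemma~\ref{lem:periodic}, $|\bar u-b|\le\per$. So both solutions lie in $\cK_H$ with a constant $H$ as long as $|u_2-\bar u|_\infty\le1$. Over the remaining time, Gr\"onwall's inequality loses only a power of $\log\sL$. Hence $|u_2-\bar u|_\infty=o(1)$.

For $t\ge T+s_0$ we have $Ae^{\sigma_*(t-T_1)}\ge e^{\sigma_*s_0}/B$. Lemma~\ref{lem:periodic} now gives the claim with $x_*=\xi_*+b$, provided $s_0$ is large in terms of $\eps$ and $B$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:first} and~\ref{thm:coarse}}

\subsection{Proof of Theorem~\ref{thm:first}}

Divide the labels $[0,2\pi R)$ into equal blocks of length between $1/\eps$ and $2/\eps$. Apply Proposition~\ref{prop:local} at the center of each block, with $\eps^2$ in place of $\eps$ and $d=1/\eps$. By Markov's inequality, with probability at least $1-\eps$ the conclusion holds for all but a fraction $\eps$ of the blocks.

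In each such block, take the complete periods that it contains, and discard the first and the last. Each remaining period gives an arc of length $2\eps^2$ in $\mathbb T$. Throughout $[T+s_0,T+s_1]$, this arc holds the same set of at least
\[
(1-\eps^2)\per\lambda-1=(1-\eps^2)\frac n{\sqrt{2\beta}}-1
\]
tokens. Arcs from the same block are at distance at least $\per-2\eps^2$. So are arcs from different blocks, because the order is preserved and the discarded periods lie between them. The number of arcs is $(1-O(\eps))2\pi R/\per=(1-O(\eps))\sqrt{2\beta}$. Dividing lengths by $R$ and renaming $\eps$ proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:coarse}}

For Point~1, cut the circle at the gaps that are not closed at time $t$, and apply Lemma~\ref{lem:close}. At time $t'\ge t$, each group has length at most $ne^{-t'/(5n)}\le e^{-\sqrt{t'}}$.

For Point~2, fix $t$ and a small constant $\eps>0$. Call a gap \emph{wide} if $g_j(t)>\eps\sqrt{\log t}$, and let $N$ be the number of wide gaps. By Lemma~\ref{lem:close}, the other gaps have total length at most $4\pi\eps R+1$. In particular $N\ge1$. Let
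\[
\ell=\Lambda\Big(\sqrt{\log t}+\frac{n\log n}{R}\Big),
\]
where $\Lambda$ is a large constant. We must show that $N\gtrsim R/\ell$, so we may assume $\ell\le R$.

Let $\phi(x)=\exp(-\sqrt{1+x^2/\ell^2})$. Then $\phi\asymp e^{-|x|/\ell}$, $|\phi'|\le\phi/\ell$ and $|\phi''|\lesssim\phi/\ell^2$. Define
\[
\rho(x)=\frac1{\lambda\ell}\sum_{i\in\Z}\phi(x-x_i),\qquad\cF=\int_0^{2\pi R}\min(\rho,1)\diff x .
\]

\emph{Step 1. Initially $\cF$ is large.} Divide $\mathbb T$ into $\lceil R\rceil$ equal arcs. The number of tokens in each is binomial with mean at least $\frac12$. Call an arc good if this number is at least half its mean. By the Paley--Zygmund inequality, each arc is good with probability bounded below, and these events are negatively correlated. So with probability $1-o(1)$ a positive fraction of the arcs are good. This event does not depend on $\ell$.

On this event, $\rho\gtrsim\ell^{-1}\sum_ze^{-|x-z|/\ell}$ at time $0$, where $z$ runs over the lifts of the centers of good arcs. The right side is bounded, and its integral over a period is of order $R$. Hence $\cF(0)\ge c_2R$, with $c_2>0$ independent of $\Lambda$.

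\emph{Step 2. $\cF$ decreases little.} We have
\[
\partial_t\rho=-\frac1{\lambda\ell}\sum_{i\in\Z}\phi'(x-x_i)v_i,\qquad v_i=\bar Z^{-1}\sum_sK'(x_i-x_s).
\]
Pairs at distance more than $\ell$ on $\mathbb T$ have $|K'|\le Re^{-\ell^2/5}\le Rt^{-\Lambda^2/5}$. As $t\ge n^{40}$, they change $\cF$ by at most $1$ during $[0,t]$ if $\Lambda$ is large.

For the other pairs we use that $K'$ is odd, and that $|yK'(y)|\lesssim\Gamma(y)$ for $|y|\le R$. Their contribution to $|\partial_t\rho(x)|$ is at most
\[
\frac{1}{2\bar Z\lambda\ell}\sum_{|x_i-x_s|\le\ell}\big|\phi'(x-x_i)-\phi'(x-x_s)\big|\,|K'(x_i-x_s)|
\lesssim\frac1{\bar Z\ell^2}\sum_{s\in\Z}\cA_s\,\rho_s(x),
\]
where
\[
\rho_s(x)\coloneqq\frac{\#\{i:|x_i-x_s|\le\ell\}}{\lambda\ell}\,\phi(x-x_s)\le e\,\rho(x).
\]
Only points with $\rho\le1$ affect the derivative of $\cF$, and there $\rho_s\le e$. Since $\rho_s$ is a multiple of a translate of $\phi$, we have
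\[
\int_\R\rho_s\mathbf 1_{\{\rho_s\le e\}}\lesssim\ell ,
\]
however many tokens are near $x_s$. So these pairs decrease $\cF$ at rate at most $C\cA/(\bar Z\ell)$. By Point~2 of Proposition~\ref{prop:budget},
\[
\cF(t)\ge c_2R-1-\frac{CR}{\Lambda}\ge\frac{c_2R}2 .
\]

\emph{Step 3. Counting.} The wide gaps separate $N$ groups of tokens, of sizes $n_1,\dots,n_N$. Let $d_k(x)$ be the distance on $\mathbb T$ from $x$ to the arc spanned by group $k$. Then
\[
\min(\rho,1)\le\sqrt\rho\lesssim\sum_k\Big(\frac{n_k}{\lambda\ell}\Big)^{1/2}e^{-d_k/(2\ell)}.
\]
We integrate this bound over the wide gaps, and use $\min(\rho,1)\le1$ elsewhere. By Cauchy--Schwarz,
\[
\frac{c_2R}2\le4\pi\eps R+1+C\ell\sum_k\Big(\frac{n_k}{\lambda\ell}\Big)^{1/2}\le4\pi\eps R+1+C'\sqrt{N\ell R}.
\]
For small $\eps$ this gives $N\gtrsim R/\ell$, which is Point~2.\qed

\medskip
Corollary~\ref{cor:law} follows because $N_t(r)$ is nonincreasing in $r$.

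\section{Additional proofs}

\subsection{Splitting the divergence}

Fix a token $s$, which we call the \emph{source}. Of the two endpoints of a gap, the one closer to $x_s$ on $\mathbb T$ is the \emph{near} end, and the other is the \emph{far} end. Let $a_{is}=\omega_iK(x_i-x_s)$, and put
\begin{align*}
D_{js}\coloneqq{}&\tfrac12\omega_jK''(x_j-x_s)+\tfrac12\omega_{j+1}K''(x_{j+1}-x_s)+\tfrac12(a_{\near,s}-a_{\far,s})\\
&-\kappa(g_j)\big[\omega_{j+1}K'(x_{j+1}-x_s)-\omega_jK'(x_j-x_s)\big].
\end{align*}
For one gap containing the antipode of $x_s$, we add $a_{\far,s}$ to this expression. When we sum over $j$, the terms $a_{is}$ telescope to $a_{ss}=-\omega_sK''(0)$. So \eqref{eq:div} gives
\begin{equation}\label{eq:split}
S=\sum_{j,s}D_{js}-\mathbf 1_{\mathrm{SA}}\sum_iv_i^2 .
\end{equation}

We have $K''+K\ge\Gamma$ everywhere. At distance $y\ge1.9$ from the origin,
\[
K''-K=\Big(1-\frac1{\beta(1-\cos(y/R))}\Big)\Gamma\ge\frac\Gamma3 .
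\]
It follows that, for every source and including for the antipodal gap,
\begin{equation}\label{eq:long}
D_{js}\ge\tfrac16\,\omega_{\far}\,\Gamma(x_{\far}-x_s)\qquad\text{if }g_j\ge1.9\text{ and }\kappa(g_j)=0 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:usa}}\label{sec:usa}

For a gap of length $g$, let $\delta=g/(2R)$ and $\gamma=2R\sin\delta$. Take
\[
\kappa(g)=\frac{\cos\delta}{\gamma}-\frac\gamma4
\]
up to its first zero $g_0=2+o(1)$, and $\kappa=0$ afterwards. Since $\kappa(g)=1/g+O(g)$, the function $\psi(g)=\exp(-\int_g^\infty\kappa)$ is a weight. Call a gap \emph{short} if $g\le g_0$; then $\gamma\le2$. We claim that every short gap satisfies
\begin{equation}\label{eq:short}
\bar ZD_{js}\gtrsim K(x_{\near}-x_s)-K(x_{\far}-x_s).
\end{equation}

Place the source at $0$. After a reflection, the gap is $[R(\alpha-\delta),R(\alpha+\delta)]$ with $\delta\le\alpha\le\pi$. Put
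\[
P=R\sin\alpha,\qquad q=\cos\alpha,\qquad w=P\gamma/2 .
\]
At the near and far ends respectively, $K$ equals $\bar Ke^{\pm w}$ for some $\bar K>0$. The function $p$ equals $P\cos\delta\mp q\gamma/2$, and the cosine equals $q\cos\delta\pm w/\beta$. We substitute these values and drop the nonnegative antipodal term. This gives
\begin{align}
\frac{\bar ZD_{js}}{\bar K}\ge{}&P^2\cos^2\delta\,\Big(\cosh w-\frac{\sinh w}w\Big)+\Big(1-\frac w\beta+w(1-2q)\cos\delta\Big)\sinh w\notag\\
&-q(1-q)\frac{\gamma^2}4\cosh w .\label{eq:exact}
\end{align}
If $q\le0$, all three terms are nonnegative, and the second is at least $\sinh w$.

If $q>0$, then $P\ge\gamma/2$. Together with $\gamma\le2$, this gives $P^2\ge\max(w,w^2)$. Moreover $\cos^2\delta\ge1-1/\beta$ and $q(1-q)\gamma^2/4\le w^2/\beta$. So the right side of \eqref{eq:exact} is at least
\[
f(w)-\frac C\beta\max(w,w^2)\cosh w,
\]
where
\[
f(w)\coloneqq\max(w,w^2)\Big(\cosh w-\frac{\sinh w}w\Big)+(1-w)\sinh w .
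\]
Replacing the maximum by $w$ shows that $f(w)\ge we^{-w}$. Also $f(w)\sim w^2\cosh w$ as $w\to\infty$. Hence $f(w)\gtrsim\max(w,w^2)\cosh w$. For large $\beta$, the right side of \eqref{eq:exact} is therefore at least a constant times $\sinh w$. This proves \eqref{eq:short}.

By \eqref{eq:long} and \eqref{eq:short}, all $D_{js}$ are nonnegative. Let token $i$ be at distance $y$ from the source, and consider the gaps on the shorter arc between them. If all are short, summing \eqref{eq:short} gives
\[
\bar Z\sum_jD_{js}\gtrsim1-K(y)\ge\Gamma(y)/2 .
\]
Otherwise one of them has length more than $g_0$, and its far end is at a distance $y_0\in[g_0,y]$. Then \eqref{eq:long} gives $\bar Z\sum_jD_{js}\ge\Gamma(y_0)/6\ge\Gamma(y)/6$. In both cases $\bar Z\sum_jD_{js}\gtrsim\Gamma(y)$. Maximize over $i$ and sum over $s$.\qed

\subsection{Proof of Lemma~\ref{lem:sa}}\label{sec:sa}

Take $\kappa(g)=(1/g-g/2)_+$ and $\psi(g)=\exp(-\int_g^\infty\kappa)$, and let $D_j=\sum_sD_{js}$. We will show that
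\begin{equation}\label{eq:sagap}
D_j\ge\frac{\Gamma(g_j)}{6n}-n^3(v_j^2+v_{j+1}^2).
\end{equation}
This suffices. Indeed, consider two tokens at distance $y$. If the shorter arc between them contains a gap $g\ge2$, then $\Gamma(y)\le\Gamma(g)$. Otherwise $\Gamma(y)\le y^2\lesssim n\sum_j\Gamma(g_j)$. So $\cA\lesssim n^2\sum_j\Gamma(g_j)$, and the lemma follows from \eqref{eq:split}.

For $g=g_j\ge2$, the bound \eqref{eq:sagap} follows from \eqref{eq:long}: all terms are nonnegative, and we keep $s=j$.

Let $g<2$. On the gap we have $Z\ge e^{-1/2}$. The sources at distance more than $C\sqrt\sL$ contribute $O(n^{-5})$ to $Z$ and to its first four derivatives. Hence $|v^{(k)}|\lesssim\sL^{(k+1)/2}$ on the gap, for $k\le3$. Since $Z''/Z=v'+v^2$, the trapezoid rule gives
\begin{equation}\label{eq:trap}
D_j\ge\frac{v'(x_j)+v'(x_{j+1})}2-\kappa(g)(v_{j+1}-v_j)+B_j\ge B_j-C\sL^2g^2,
\end{equation}
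where $B_j=\frac12\sum_s(a_{\near,s}-a_{\far,s})$.

Let $r_s=K(x_{j+1}-x_s)/K(x_j-x_s)$, and let $\mathsf N$ be the set of sources whose near end is $x_{j+1}$. Then $r_s\ge1$ on $\mathsf N$ and $r_s\le1$ off $\mathsf N$. The rows of $(a_{is})$ sum to one, so
\begin{equation}\label{eq:B}
B_j=\sum_{s\in\mathsf N}(a_{j+1,s}-a_{js})=\frac{Z(x_j)}{Z(x_{j+1})}\sum_{s\in\mathsf N,\ s'\notin\mathsf N}a_{js}a_{js'}(r_s-r_{s'})\ge0 .
\end{equation}
If $|v_j|+|v_{j+1}|\ge g/n$, then \eqref{eq:trap} and \eqref{eq:B} already imply \eqref{eq:sagap}. So we assume $|v_j|+|v_{j+1}|<g/n$.

\emph{Case 1: $g\le\sL^{-5}$.} Then $v'(x_j)=o(1)$. Under the probability vector $(a_{js})_s$, the variable $Y=R\sin((x_s-x_j)/R)$ has mean $v_j=O(1/n)$ and variance $v'(x_j)+1-o(1)=1+o(1)$. Outside a set of weight $O(n^{-5})$, it is bounded by $C\sqrt\sL$. Hence $\E Y_+$ and $\E Y_-$ are both $\gtrsim\sL^{-1/2}$.

It follows that, for some $c_3>0$, the sources with $x_s-x_j\in[c_3\sL^{-1/2},C\sqrt\sL]$ have total weight $\gtrsim1/\sL$. So do those with $x_s-x_j\in[-C\sqrt\sL,0]$. The former lie in $\mathsf N$ and have $r_s-1\gtrsim g\sL^{-1/2}$. The latter lie outside $\mathsf N$. The prefactor in \eqref{eq:B} is $1+o(1)$, so $B_j\gtrsim g\sL^{-5/2}$. Now \eqref{eq:trap} gives $D_j\ge g^2\ge\Gamma(g)$.

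\emph{Case 2: $\sL^{-5}<g<2$.} Discard the distant sources and replace $K$ by $e^{-y^2/2}$. This changes $D_j$, $v_j$ and $v_{j+1}$ by $O(\sL^C/\beta)$. So we may work with the Gaussian kernel on the line, with $|v_j|,|v_{j+1}|\le\epsilon$ for some $\epsilon$ that is polynomially small in $n$. It suffices to prove $D_j\gtrsim g^6$.

By Jensen's inequality,
\[
\frac{Z(x_j)}{Z(x_{j+1})}=\sum_sa_{j+1,s}\,e^{-g(x_s-x_{j+1})-g^2/2}\ge e^{-g^2/2-2\epsilon},
\]
and the same bound holds for the inverse ratio. Let $y=y_s$ be the distance from the source to the near end, and let $w=g(y+g)$. Then
\begin{equation}\label{eq:ratio}
a_{\far,s}\ge a_{\near,s}\,e^{-w-2\epsilon}.
\end{equation}
From the definition of $D_{js}$,
\[
D_{js}=a_{\far,s}\Big[\frac{(y+g)^2}2-1+(y+g)\kappa\Big]+a_{\near,s}\Big[\frac{y^2}2-y\kappa\Big].
\]
If $g\ge\sqrt2$, this is at least $a_{\near,s}y^2/2$. If $g<\sqrt2$, the brackets equal $\frac y{2g}(2+w)$ and $\frac y{2g}(w-2)$. Then \eqref{eq:ratio} gives
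\[
D_{js}\ge a_{\near,s}\,\frac y{2g}\big[(2+w)e^{-w}+w-2-4\epsilon\big]\gtrsim g^5a_{\near,s}\,y .
\]
Here we used that $(2+w)e^{-w}+w-2$ is increasing and behaves like $w^3/6$ at $0$, and that $w\ge g^2$.

Let $Q=\sum_sa_{\near,s}y_s$. We have shown that $D_j\gtrsim g^5Q$ or, by Cauchy--Schwarz, $D_j\ge Q^2/4$. It remains to see that $Q\gtrsim g$.

Let $Q'=\sum_sa_{\far,s}=2-\sum_sa_{\near,s}$. At each endpoint, the pull across the gap is balanced, up to $\epsilon$, by the pull from the other side. Adding the two balances gives $Q\ge gQ'-2\epsilon$. By \eqref{eq:ratio}, $a_{\far,s}\ge e^{-5}a_{\near,s}(1-2y_s)$. Summing over $s$ gives $Q'\ge e^{-5}(1-Q)$. Hence $Q\gtrsim g$.\qed

\subsection{Proofs of Lemmas~\ref{lem:lip}, \ref{lem:small} and \ref{lem:periodic}}\label{sec:det}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Let $u\in\cK_H$ and fix $\xi$. Put $r=|\eta-\xi|$ and $Y=X(\xi)-X(\eta)$. Let $\mu$ be the measure $K(Y)\diff\eta$ divided by the denominator of $\cV_\beta(u)(\xi)$. The labels with $r\le1$ show that this denominator is at least $e^{-CH^2}$.

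For $r\ge C'H$ we have $r/2\le|Y|\le3r/2$, so $Y$ is at distance at least $r/2$ from $2\pi R\Z$. If $C'$ is large, the density of $\mu$ is therefore at most $e^{-r^2/40}$ in this range. For $r\le C'H$ we have $|Y|\lesssim H$. It follows that, for each $k\ge1$,
\begin{equation}\label{eq:moments}
\int(1+|Y|)^ke^{r/H}\diff\mu\le C_kH^k .
\end{equation}
For \eqref{SA} we used here that $\mu$ is a probability measure. For \eqref{USA} we used that $(1+|Y|)^kK(Y)$ is bounded on $|Y|\le\frac32\pi R$, uniformly in $\beta$.

Now $|K'/K|\le|Y|$ and $|K''/K|\le1+Y^2$. So $|\cV_\beta(u)|\lesssim H$, and the derivative of $\cV_\beta(u)(\xi)$ in a direction $z$ is bounded by
\[
C\int(1+Y^2+H|Y|)\,|z(\xi)-z(\eta)|\diff\mu(\eta).
\]
By \eqref{eq:moments} and the convexity of $\cK_H$, the map $\cV_\beta$ is $CH^2$-Lipschitz, both for $|\cdot|_\infty$ and for the norm $\sup_\xi e^{-|\xi-\xi_0|/H}|z(\xi)|$. The same holds for $\cV_\infty$.

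For $|Y|\le\beta^{1/5}$, the functions $K$ and $K'$ differ from their Gaussian counterparts by factors $1+O((1+Y^4)/\beta)$. Larger $|Y|$ contribute a negligible amount. So \eqref{eq:moments} also gives $|\cV_\beta(u)-\cV_\infty(u)|_\infty\lesssim H^5/\beta$.

Finally, at time $0$ the difference $u-\tilde u$ vanishes for $|\xi-\xi_0|\le H^4$, and is at most $2H+|\xi-\xi_0|$ elsewhere. Its weighted norm is $O(e^{-H^3/2})$. Gr\"onwall's inequality in the weighted norm gives \eqref{eq:locality}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
We use a standard bootstrap for unstable equilibria, as in \cite{GS95}. Write $\cV_\beta(u)=\cL u+\mathcal Q(u)$. If $\|u\|\le\frac14$, the denominators are bounded below and $|u(\xi)-u(\eta)|\le(1+|\xi-\eta|)\|u\|$. Since $\cV_\beta(0)=0$, Taylor's formula and the Gaussian decay of the kernels give
\[
|\mathcal Q(u)|_\infty\lesssim\|u\|^2+\|u\|/\beta .
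\]
For $\beta=\infty$, they also give $|\mathcal Q(u)-\mathcal Q(\tilde u)|_\infty\lesssim(\|u\|+\|\tilde u\|)|u-\tilde u|_\infty$.

As long as $\|u\|\le2M$, Duhamel's formula and \eqref{eq:semigroup} yield
\begin{align*}
|u(t)-e^{t\cL}u(0)|_\infty&\lesssim\int_0^t(1+t-s)e^{\sigma_*(t-s)}\Big(M(s)^2+\frac{M(s)}\beta\Big)\diff s\\
&\lesssim M(t)^2+\frac{(1+t)^2M(t)}\beta .
\end{align*}
This is at most $M(t)/4$ if $\eta_0$ is small and $\beta$ is large, which closes the bootstrap.

In the same way, $m=\sup_{t\le\tau}e^{-\sigma_*t}|u(t)-\tilde u(t)|_\infty$ satisfies
\[
m\le C(1+\tau)|u(0)-\tilde u(0)|_\infty+C\eta_0m .
\]
The last claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:periodic}]
The solution stays odd and $\per$-periodic. Put $\zeta=\sqrt2\xi\in[0,\pi]$ and $\vartheta=\sqrt2\bar X$. By symmetry, the velocity field vanishes at $\vartheta=0$ and $\vartheta=\pi$, so $\vartheta$ stays in $[0,\pi]$. Let $m_j=\frac1\pi\int_0^\pi\cos(j\vartheta)\diff\zeta$. Expanding in a Fourier series gives
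\[
\int_\R e^{-(x-\bar X(\eta))^2/2}\diff\eta=\sqrt{2\pi}\Big(1+2\sum_{j\ge1}e^{-j^2}m_j\cos(j\sqrt2x)\Big)\le2\sqrt{2\pi}.
\]
For both models, it follows that
\[
\partial_t\vartheta=-\nu\sum_{j\ge1}je^{-j^2}m_j\sin(j\vartheta),\qquad\text{where }\nu=\nu(\zeta,t)\ge2 .
\]
Suppose that $\vartheta\le\zeta$ on $[0,\pi]$, as is the case initially. Since $|\sin jz|\le j\sin z$ on $[0,\pi]$,
\[
|m_j|=\Big|\frac1\pi\int_0^\pi\int_\vartheta^\zeta j\sin(jz)\diff z\diff\zeta\Big|\le j^2m_1 .
\]
Moreover $\sum_{j\ge2}j^4e^{-j^2}<0.304$, while $e^{-1}>0.367$. Therefore
\begin{equation}\label{eq:mono}
\sum_{j\ge2}j^2e^{-j^2}|m_j|\le(e^{-1}-0.06)\,m_1,\qquad\partial_t\vartheta\le-0.12\,m_1\sin\vartheta .
\end{equation}

The condition $\sum_{j\ge2}j^2e^{-j^2}|m_j|<e^{-1}m_1$ is open, and it holds initially. While it holds, $\vartheta$ is nonincreasing and $m_1$ is nondecreasing, so \eqref{eq:mono} holds. By continuity, all these properties hold for all time. In particular, $|\bar X|\le|\xi|$ for $|\xi|\le\per/2$, and $|\bar u|\le\per$.

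Let $\eta_1$ be a small constant, and define $t_A$ by $Ae^{\sigma_*t_A}=\eta_1$. By Lemma~\ref{lem:small}, $\bar u(t_A)=-\eta_1\sin\zeta+O(\eta_1^2)$. Hence $m_1\gtrsim\eta_1$ from time $t_A$ on. By \eqref{eq:mono}, $\tan(\vartheta/2)$ then decays at a fixed exponential rate. This gives the stated bound for $t\ge t_A$. For $t\le t_A$, it follows from $\vartheta\le\zeta$.
\end{proof}

\section{Concluding remarks}

Starting from uniform random tokens on the circle, self-attention first forms $(1+o(1))\sqrt{2\beta}$ clusters, at time $\frac e4\log(n/\sqrt\beta)+\frac e8\log\log n+O(1)$. At later times $t$ at most $O(\sqrt{\beta/\log t})$ clusters remain. For the unnormalized model, this order is exact in the range of Corollary~\ref{cor:law}.

We expect the same order for both models, at all times after the first clusters form. Two obstacles remain. Lemma~\ref{lem:volume} loses $O(\log n)$ per token, and a proof for $n\gg\beta$ would need a loss per cluster instead. For \eqref{SA}, the velocity term in Lemma~\ref{lem:sa} is too large to give Point~2 of Proposition~\ref{prop:budget}. On $\mathbb S^{d-1}$ the natural conjecture is $\Theta((\beta/\log t)^{(d-1)/2})$ clusters. Proving it by this method requires a substitute for the product of the gaps.

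\begin{thebibliography}{WLEC17}

\bibitem[BPA25a]{BPA25a} G.~Bruno, F.~Pasqualotto and A.~Agazzi. Emergence of meta-stable clustering in mean-field transformer models. \emph{ICLR}, 2025. arXiv:2410.23228.

\bibitem[BPA25b]{BPA25b} G.~Bruno, F.~Pasqualotto and A.~Agazzi. A multiscale analysis of mean-field transformers in the moderate interaction regime. arXiv:2509.25040, 2025.

\bibitem[CP89]{CP89} J.~Carr and R.~L. Pego. Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$. \emph{Comm. Pure Appl. Math.}, 42:523--576, 1989.

\bibitem[DJL+17]{DJL17} S.~S. Du, C.~Jin, J.~D. Lee, M.~I. Jordan, B.~P\'oczos and A.~Singh. Gradient descent can take exponential time to escape saddle points. \emph{NeurIPS}, 2017.

\bibitem[GKPR24]{GKPR24} B.~Geshkovski, H.~Koubbi, Y.~Polyanskiy and P.~Rigollet. Dynamic metastability in the self-attention model. arXiv:2410.06833, 2024.

\bibitem[GLPR25]{GLPR25} B.~Geshkovski, C.~Letrouit, Y.~Polyanskiy and P.~Rigollet. A mathematical perspective on transformers. \emph{Bull. Amer. Math. Soc.}, 62:427--479, 2025.

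\bibitem[GRS24]{GRS24} B.~Geshkovski, P.~Rigollet and Y.~Sun. On the number of modes of Gaussian kernel density estimators. arXiv:2412.09080, 2024.

\bibitem[GS95]{GS95} Y.~Guo and W.~A. Strauss. Instability of periodic BGK equilibria. \emph{Comm. Pure Appl. Math.}, 48:861--894, 1995.

\bibitem[KO02]{KO02} R.~V. Kohn and F.~Otto. Upper bounds on coarsening rates. \emph{Comm. Math. Phys.}, 229:375--395, 2002.

\bibitem[MP05]{MP05} P.~Monz\'on and F.~Paganini. Global considerations on the Kuramoto model of sinusoidally coupled oscillators. \emph{IEEE Conference on Decision and Control}, 2005.

\bibitem[PRY25]{PRY25} Y.~Polyanskiy, P.~Rigollet and A.~Yao. Synchronization of mean-field models on the circle. arXiv:2507.22857, 2025.

\bibitem[Ran01]{Ran01} A.~Rantzer. A dual to Lyapunov's stability theorem. \emph{Systems Control Lett.}, 42:161--168, 2001.

\bibitem[Rig25]{Rig25} P.~Rigollet. The mean-field dynamics of transformers. arXiv:2512.01868, 2025.

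\bibitem[WLEC17]{WLEC17} C.~Wang, Q.~Li, W.~E and B.~Chazelle. Noisy Hegselmann--Krause systems: phase transition and the $2R$-conjecture. \emph{J. Stat. Phys.}, 166:1209--1225, 2017.

\end{thebibliography}

\end{document}
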